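\documentclass[12pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{tikz}
\usepackage[margin=3.2cm]{geometry}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{question}{Question}

\def\R{\mathbb{R}}
\def\C{\mathbb{C}}
\def\Z{\mathbb{Z}}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\arsinh}{arsinh}

\title[Far from convex by spectrality]{Dynamically convex domains far from convex ones, by spectrality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Dardennes, Gutt, Ramos and Zhang proved that the coarse symplectic Banach--Mazur distance from a dynamically convex domain in $\R^4$ to the set of convex domains can be arbitrarily large. We give a short proof that needs neither weight expansions nor the formula for the ECH capacities of concave toric domains. It rests on one observation: stretching the tip of a monotone toric domain creates no short Reeb orbit, so it adds volume without changing the small capacities.
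\end{abstract}

\maketitle

\section{Introduction and main results}

\subsection{Introduction}
Convexity has strong consequences in symplectic geometry, although a symplectomorphism can destroy it. One of these consequences, found by Hofer, Wysocki and Zehnder \cite{HWZ}, is that every closed Reeb orbit on the boundary of a strictly convex domain in $\R^4$ has Conley--Zehnder index at least $3$. A smooth star-shaped domain with this property is called \emph{dynamically convex}. Using the Ruelle invariant, Chaidez and Edtmair \cite{CE} showed that such a domain need not be symplectomorphic to a convex one. Toric examples followed in \cite{DGZ}.

The gap between the two notions can be measured. Write $\mathcal D_4$ for the set of dynamically convex domains in $\R^4$, and $\mathcal C_4$ for the set of domains symplectomorphic to convex ones. The \emph{coarse distance}, which goes back to Ostrover and Polterovich (see \cite{Usher}), is
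\[
d_c(U,V)=\inf\left\{\log\lambda\ge 0 \;\middle|\; \tfrac1\lambda U\hookrightarrow V\hookrightarrow\lambda U\right\}.
\]
Here $\lambda U=\{\lambda z\mid z\in U\}$ and $\hookrightarrow$ denotes a symplectic embedding. Requiring the embeddings to extend to $\R^4$, as in \cite{DGRZ}, can only increase $d_c$, so our results hold with either convention. Put
\[
d_c(U,\mathcal C_4)=\inf_{V\in\mathcal C_4}d_c(U,V),\qquad
\sigma(\mathcal D_4,\mathcal C_4)=\sup_{U\in\mathcal D_4}d_c(U,\mathcal C_4).
\]
The following is the main theorem of Dardennes, Gutt, Ramos and Zhang \cite[Theorem 1.1]{DGRZ}.

\begin{thm}\label{thm-main}
$\sigma(\mathcal D_4,\mathcal C_4)=+\infty$.
\end{thm}

Both the original proof and the shorter argument of Cristofaro-Gardiner and Hind \cite[Section 2.2]{CGH} depend on the computation of the ECH capacities of concave toric domains in \cite{CCFHR}. This suggests a question.

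\begin{question}
Does Theorem \ref{thm-main} already follow from the formal properties of ECH capacities and their values on ellipsoids?
\end{question}

We show that it does.

\medskip

\noindent{\bf What is simpler.} The proof below differs from the earlier ones in three respects.

(i) The theorem of \cite{CCFHR} is replaced by the intermediate value theorem. No weight expansion, ball packing or ECH index appears.

(ii) We never compute a capacity of our examples. All we need about their Reeb flow is the action of a closed orbit.

(iii) The examples are smooth from the start, and the only estimates are two lattice point counts for an ellipsoid.

\subsection{Toric domains with a stretched tip}\label{ssec-toric}
Throughout, $(x,y)=(\pi|z_1|^2,\pi|z_2|^2)$ denotes the moment map of $\C^2$. Thus $E(a,b)=\{x/a+y/b\le1\}$ is the ellipsoid of volume $ab/2$, and $B(1)=E(1,1)$.

By a \emph{profile} we mean a smooth function $f\colon[0,h]\to[0,\infty)$ with $f'<0$ everywhere and $f(h)=0$. It defines a toric domain
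\[
X_f=\{z\in\C^2\mid y\le h,\ x\le f(y)\},\qquad \vol(X_f)=\int_0^hf.
\]
This domain is compact and star-shaped, with smooth boundary. It is also \emph{strictly monotone}: both components of the outward normal $(1,-f'(y))$ are positive, including at the endpoints. Every such toric domain is dynamically convex \cite[Proposition 1.8]{GHR}, so $X_f\in\mathcal D_4$.

Fix an integer $k\ge1$. Choose profiles $f_0,f_1$ on $[0,1]$ such that
\begin{equation}\label{eq-profiles}
f_0(y)=f_1(y)=-\log y\ \text{ for } y\ge e^{-k},\qquad
\int_0^1f_0\le1,\qquad \int_0^1f_1\ge2k.
\end{equation}
To obtain $f_0$, continue $-\log y$ from $[e^{-k},1]$ to a profile lying below $-\log y$, whose integral is $1$. To obtain $f_1$, add to $f_0$ a large multiple of a nonzero, smooth, nonincreasing function that vanishes on $[e^{-k},1]$. See Figure \ref{fig-profiles}.

\begin{figure}[h]
\begin{tikzpicture}[scale=1]
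\draw[->] (0,0)--(11.5,0) node[right]{$x$};
\draw[->] (0,0)--(0,3.1) node[above]{$y$};
\draw[thick] (0,2.6) .. controls (0.7,1.4) and (1.6,0.85) .. (2.6,0.6);
\draw[thick] (2.6,0.6) .. controls (3.2,0.45) and (3.7,0.25) .. (4.2,0);
\draw[thick,dashed] (2.6,0.6) .. controls (3.4,0.4) and (8,0.45) .. (11,0);
\draw[dotted] (2.6,0)--(2.6,0.6)--(0,0.6);
\node[below] at (2.6,0){$k$};
\node[left] at (0,0.6){$e^{-k}$};
\node[left] at (0,2.6){$1$};
\node[below] at (4.2,0){$f_0$};
\node[above] at (7.5,0.35){$f_1$};
\end{tikzpicture}
\caption{The moment images of $X_{f_0}$ and $X_{f_1}$ (not to scale).}\label{fig-profiles}
\end{figure}

These two domains cannot both be close to $\mathcal C_4$.

\begin{thm}\label{thm-pair}
If the profiles $f_0,f_1$ satisfy \eqref{eq-profiles}, then
\[
d_c(X_{f_0},\mathcal C_4)+d_c(X_{f_1},\mathcal C_4)\ge\frac18\log\frac{k}{2^{18}}.
\]
\end{thm}

\begin{proof}[Proof of Theorem \ref{thm-main}, assuming Theorem \ref{thm-pair}]
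Both domains belong to $\mathcal D_4$. Hence $2\sigma(\mathcal D_4,\mathcal C_4)\ge\frac18\log(k/2^{18})$ for every $k$.
\end{proof}

Theorem \ref{thm-pair} is proved in Sections \ref{sec-john} and \ref{sec-pair}. It does not say which of the two domains is far from $\mathcal C_4$. The next result, which is not needed for Theorem \ref{thm-main}, shows that one explicit embedding is enough to treat individual domains as well.

\begin{thm}\label{thm-hyp}
There is a constant $C$ with the following property. If $X$ is a bounded domain of volume $v\ge2$ and $B(1)\subset X\subset\{xy\le1\}$, then
\[
d_c(X,\mathcal C_4)\ge\frac18\log\frac{v}{\log v}-C.
\]
\end{thm}

\begin{rmk}
Up to scaling, the examples $X_{\Omega_p}$ of \cite{DGRZ} are the domains $\{x^p+y^p<2\}$. They lie between $B(1)$ and $\{xy\le1\}$. Their volume, which is $4g(p)$ in the notation of \cite{DGRZ}, tends to infinity as $p\to0$, since every point with $xy<1$ eventually belongs to them. So Theorem \ref{thm-hyp} recovers the estimate of \cite[Theorem 1.2]{DGRZ} up to an additive constant. We do not recover the numerical threshold for $p$ given there.
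\end{rmk}

\subsection{Differences from earlier arguments}
We keep two ideas from the earlier proofs. Passing to ellipsoids by John's theorem, and then comparing $c_1$, a higher ECH capacity and the volume, is the strategy of \cite{DGRZ}. Placing a large volume in one thin tail, where the first capacities do not detect it, is the idea of \cite{CGH}, the closest work to this note.

The difference lies in how one shows that the tail goes undetected. In \cite{DGRZ} and \cite{CGH} this is read off from the formula of \cite{CCFHR}, which equates the capacities of a concave toric domain with those of the balls in its weight expansion. They need the upper bound in that formula. Its proof perturbs the Reeb flow, computes the ECH index of the resulting generators as a lattice point count, and compares this count with the weight expansion. Proposition \ref{prop-tip} takes the place of all these steps.

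The principle behind that proposition is familiar: a spectral invariant cannot move along a deformation that creates no new orbit of small action. It underlies Irie's closing lemma \cite{Irie} and its quantitative versions, such as \cite{Hut-closing}. In a related direction, Kerman and Liang \cite{KL} changed the volume of a toric domain while fixing its Gutt--Hutchings capacities.

\section{A criterion from John's ellipsoid theorem}\label{sec-john}

Let $c_k$ denote the $k$-th ECH capacity. We use the following three properties and no others.

\begin{itemize}
\item[(M)] If $X\hookrightarrow X'$, then $c_k(X)\le c_k(X')$. Moreover, $c_k(\lambda X)=\lambda^2c_k(X)$.
\item[(E)] $c_k(E(a,b))$ is the $(k+1)$-st smallest of the numbers $ma+nb$ with $m,n\in\Z_{\ge0}$, counted with repetition.
\item[(S)] (Spectrality) If $X$ is a compact star-shaped domain with smooth boundary transverse to the radial vector field, then $c_k(X)$ is a finite sum of actions of closed Reeb orbits on $\partial X$.
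\end{itemize}

Properties (M) and (E) are proved in \cite{Hut11}. Property (S) is immediate from the definition when $\partial X$ is nondegenerate, and follows by taking a limit in general; see \cite[Section 2]{Irie} or \cite[Theorem 4.1 and Remark 4.2]{Hut22}. The elementary capacities of \cite{Hut22} have the same three properties and would serve equally well.

\begin{prop}\label{prop-john}
Let $X\subset\R^4$ be a bounded domain containing $B(1)$, and let $\tau=16\,e^{4d_c(X,\mathcal C_4)}$. Then for all $k\ge1$,
\[
\frac1\tau\min\left\{k,\sqrt{k\vol(X)/2}\right\}\le c_k(X)\le2\tau\sqrt{k\vol(X)}.
\]
\end{prop}

\begin{proof}
It suffices to prove this for $\tau=16\lambda^4$ whenever $\log\lambda>d_c(X,\mathcal C_4)$. By John's theorem \cite{John}, every convex body in $\R^4$ lies, after a translation, between a centered ellipsoid $E$ and $4E$. So there is such an $E$ with $\frac1\lambda E\hookrightarrow X\hookrightarrow4\lambda E$. By Williamson's normal form, a linear symplectic map takes $\frac1\lambda E$ to some $E(a,b)$ with $a\le b$. Thus
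\[
E(a,b)\hookrightarrow X\hookrightarrow E(\tau a,\tau b).
\]
Put $c=c_k(E(a,b))$. Comparing $c_1$, the volume and $c_k$ gives
\[
1\le\tau a,\qquad ab\le2\vol(X)\le\tau^2ab,\qquad c\le c_k(X)\le\tau c.
\]

By (E), at most $k$ points $(m,n)\in\Z_{\ge0}^2$ satisfy $ma+nb<c$. The unit squares with these lower left corners cover a triangle of area $c^2/(2ab)$. Hence
\begin{equation}\label{eq-ellipsoid}
c_k(E(a,b))\le\sqrt{2kab},
\end{equation}
which gives the upper bound.

If $c<b$, then (E) gives $c=ka\ge k/\tau$. If $c\ge b$, then (E) gives
\[
k+1\le\left(1+\frac ca\right)\left(1+\frac cb\right)\le\frac{4c^2}{ab}\le\frac{2\tau^2c^2}{\vol(X)}.
\]
In both cases the lower bound follows.
\end{proof}

\section{Proof of Theorem \ref{thm-pair}}\label{sec-pair}

The key point is that capacities smaller than $T$ do not depend on the part of the profile where $x>T$.

\begin{prop}\label{prop-tip}
Let $0<\delta<h$. Let $f_0,f_1$ be profiles on $[0,h]$ that coincide on $[\delta,h]$ and are convex there, and put $T=f_0(\delta)$. Then for every $k$,
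\[
\min\{c_k(X_{f_0}),T\}=\min\{c_k(X_{f_1}),T\}.
\]
\end{prop}

\begin{proof}
Consider the profiles $f_t=(1-t)f_0+tf_1$ for $t\in[0,1]$. Up to reparametrization, the Reeb flow on $\partial X_{f_t}$ is the Hamiltonian flow of $x-f_t(y)$. It preserves $x$ and $y$, and rotates $z_1$ and $z_2$ at the positive rates $1$ and $-f_t'(y)$. A closed orbit along which $z_1$ turns $m$ times and $z_2$ turns $n$ times has action $mx+ny$. There are three cases.
\begin{itemize}
\item If $y<\delta$, then $x>T$ and $m\ge1$, so the action exceeds $T$.
\item If $\delta\le y<h$, then $mf_0'(y)+n=0$. By convexity, the action equals $\min_{u\in[\delta,h]}\bigl(mf_0(u)+nu\bigr)$, which depends only on $(m,n)$.
\item If $y=h$, the action is $nh$.
\end{itemize}
So the actions smaller than $T$ lie in a countable set independent of $t$. By (S), the function
\[
t\longmapsto\min\{c_k(X_{f_t}),T\}
\]
takes only countably many values. It is continuous by (M), because for any $\lambda>1$ we have $\frac1\lambda X_{f_t}\subset X_{f_s}\subset\lambda X_{f_t}$ when $s$ is close to $t$. Therefore it is constant.
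\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-pair}]
Both domains contain $B(1)$, since $-\log y\ge1-y$ and since $f_i\ge k\ge1$ on $[0,e^{-k}]$. Let $\tau_i=16\,e^{4d_c(X_{f_i},\mathcal C_4)}$. Then
\[
\frac{k}{\tau_1}\le\min\{c_k(X_{f_1}),k\}=\min\{c_k(X_{f_0}),k\}\le2\tau_0\sqrt k.
\]
The two inequalities come from Proposition \ref{prop-john}, as $\vol(X_{f_1})\ge2k$, $\tau_1\ge1$ and $\vol(X_{f_0})\le1$. The equality is Proposition \ref{prop-tip} with $\delta=e^{-k}$. Hence $\tau_0\tau_1\ge\sqrt k/2$, and taking logarithms gives the theorem.
\end{proof}

This completes the proof of Theorem \ref{thm-main}.

\section{Proof of Theorem \ref{thm-hyp}}\label{sec-hyp}

We shorten both tails by Proposition \ref{prop-tip}, and then coil what remains around a cylinder. The second step is a variant of the wrapping constructions of Traynor \cite{Traynor} and Schlenk \cite{Schlenk}; compare also the folding of a tail in \cite{CGH2}. Below, $C$ denotes absolute constants that may change from line to line.

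\begin{proof}
Let $k=\lfloor v\rfloor\ge2$.

\medskip

\noindent{\bf Step One}: shortening the tails. Choose $R>k$ such that $x,y\le R$ on $X$. Take a convex profile equal to $1/y$ on $[1/R,R]$. Its toric domain contains $X$. Replace the part of the boundary curve where $x>k$ by a slight smoothing of the tangent line at $(k,1/k)$, keeping the curve convex and below the hyperbola. This tangent line meets the axis at $x=2k$. Then do the same with $x$ and $y$ exchanged. We obtain a toric domain
\[
Y\subset\{xy\le1,\ x\le3k,\ y\le3k\}.
\]
Two applications of Proposition \ref{prop-tip} with $T=k$ give
\begin{equation}\label{eq-cut}
\min\{c_k(X),k\}\le c_k(Y).
\end{equation}

\medskip

\noindent{\bf Step Two}: embedding $Y$ into $E(C,C\log k)$. The disk $\{\pi|z|^2\le3k\}$ has a symplectic embedding $z\mapsto(u(z),\theta(z))$ into $(0,\infty)\times(0,1)$ with $u(z)\le\pi|z|^2+1/k$. This is the standard map sending concentric circles to nested rounded rectangles \cite[Lemma 3.1.5]{Schlenk}. Applied to both coordinates, it embeds $Y$ into $Q\times(0,1)^2\subset T^*Q$, where
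\[
Q=\{(u_1,u_2)\in(0,4k)^2\mid u_1u_2<8\}.
\]
Write $r(s)=\sqrt{1+s^2}$ and set
\[
s=u_1-u_2,\qquad w=u_1+u_2-r(s),\qquad q=w+128\arsinh s.
\]
Then $(s,q)$ are global coordinates on $\R^2$, and the differential of $(s,q)\mapsto(u_1,u_2)$ is bounded by an absolute constant. On $Q$ we have
\[
|w|=\frac{|4u_1u_2-1|}{u_1+u_2+r(s)}\le\frac{32}{r(s)},\qquad\text{and so}\qquad |q|\le C\log k.
\]

Suppose two points of $Q$ have coordinates $(s,q)$ and $(s',q')$ with $s'\ge s+1$. Since $r(t)<2r(t')$ whenever $|t-t'|\le\frac12$, integrating over $[s,s+\frac12]$ and $[s'-\frac12,s']$ shows that
\[
128(\arsinh s'-\arsinh s)=\int_s^{s'}\frac{128\,dt}{r(t)}>\frac{32}{r(s)}+\frac{32}{r(s')}.
\]
Thus $q'>q$. It follows that $(s\bmod1,\,q)$ embeds $Q$ into $(\R/\Z)\times\R$.

The cotangent lift of this embedding is symplectic. By the bound on the differential, it sends $Q\times(0,1)^2$ into the region where the momenta $p_s,p_q$ are at most $C$ in absolute value. The image therefore lies in the symplectic product of an annulus of area $C$, with coordinates $(s,p_s)$, and a rectangle of area $C\log k$, with coordinates $(q,p_q)$. Each factor embeds into a disk of twice its area, so $Y\hookrightarrow E(C,C\log k)$.

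\medskip

\noindent{\bf Step Three}: conclusion. Let $\tau=16\,e^{4d_c(X,\mathcal C_4)}$. Since $v\ge k$, Proposition \ref{prop-john}, \eqref{eq-cut} and \eqref{eq-ellipsoid} give
\[
\frac{k}{\sqrt2\,\tau}\le\min\{c_k(X),k\}\le c_k(Y)\le C\sqrt{k\log k}.
\]
As $v/2\le k\le v$, we get $\tau^2\ge v/(C\log v)$, which is the required estimate.
\end{proof}

\end{document}
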